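# A short proof of the sharp Cassels–Montgomery inequality on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolini, Gariboldi and Gigante proved the sharp Cassels–Montgomery inequality on compact Riemannian manifolds using the Hadamard parametrix for the wave equation. We deduce it in a few lines from the positivity of the kernel $p_t+\lambda^{-2}\partial_tp_t$, where $p_t$ is the heat kernel. The two classical heat kernel estimates that we need are also proved in full, without any parametrix. The same argument gives an explicit asymptotic constant depending only on the dimension.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $d\ge1$, without boundary. Let $\mu$ be its Riemannian measure, normalized so that $\mu(M)=1$, and let $L=\operatorname{div}\nabla$. Fix an orthonormal basis $(\varphi_m)_{m\ge0}$ of $L^2(\mu)$ with
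$$
L\varphi_m=-\lambda_m^2\varphi_m,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots,\qquad \varphi_0\equiv1 .
$$
Given points $x_1,\dots,x_N\in M$, not necessarily distinct, and positive weights $a_1,\dots,a_N$, put
$$
S_X=\sum_{m=0}^{X}\Big|\sum_{j=1}^N a_j\varphi_m(x_j)\Big|^2 .
$$

**Theorem 1** (Brandolini–Gariboldi–Gigante [2]). *There is a constant $C>0$, depending only on $(M,g)$, such that for all integers $X\ge0$ and $N\ge1$, all points and all positive weights,*
$$
S_X\ \ge\ \max\Big\{CX\sum_{j=1}^N a_j^2,\ \Big(\sum_{j=1}^N a_j\Big)^2\Big\}.
$$

### Previous work

The inequality goes back to Cassels [3] on the circle and to Montgomery [9] on tori, where it follows from the positivity of the Fejér kernel. On a general manifold, Bilyk, Dai and Steinerberger [1] truncated the heat kernel and obtained it with $X/(\log X)^{d/2}$ in place of $X$.

The logarithm was removed in [2]. That proof uses the Hadamard parametrix to construct a kernel with spectrum in $[0,\lambda_X]$ that is positive up to four error terms. The errors are controlled with Hankel transforms, sup-norm bounds for eigenfunctions, and a partition of $M$ into small cells of equal measure. Gariboldi and Gigante [6] later isolated this construction as a theorem on almost positive kernels and used it to give a more direct proof of Theorem 1. Their proof, the simplest I know of in the literature, still needs the parametrix and the partition.

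### What is new

The main contribution is a new proof of Theorem 1. The proofs above use kernels whose spectral coefficients vanish for $m>X$. It is enough for those coefficients to be *nonpositive*. The explicit coefficients
$$
\big(1-\lambda_m^2/\lambda_X^2\big)\,e^{-t\lambda_m^2},\qquad t=2d/\lambda_X^2,
$$
have this property, and for large $X$ the Li–Yau inequality shows that their kernel is positive everywhere. There are then no error terms to estimate. The proof uses no parametrix, partition, Weyl law or sharp eigenfunction bound.

Section 2 deduces Theorem 1 from two classical estimates, and Section 3 proves both of them. Section 4, which is not needed for Theorem 1, records two refinements that come from the same argument.

### Sources of the ideas

Replacing a support condition by a sign condition is the idea behind the linear programming bounds of Delsarte, Goethals and Seidel [5]. The heat kernel was applied to the present problem in [1].

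The closest precursor is Steinerberger's bound [10] on the number of eigenfunctions that a positive quadrature rule can integrate exactly. He estimates a Rayleigh quotient using the Euclidean inequality $-\partial_tp_t\le\frac d{2t}p_t$, which he transfers to manifolds, up to error terms, by short-time asymptotics.

The estimates in Section 3 are not new. In particular, the maximum principle argument is that of Li and Yau [7].

## 2. Proof of Theorem 1

The heat kernel with respect to $\mu$ is
$$
p_t(x,y)=\sum_{m=0}^\infty e^{-t\lambda_m^2}\varphi_m(x)\overline{\varphi_m(y)},\qquad t>0 .
$$
We take for granted only its basic qualitative properties [4, Chapter VI]. The series converges locally uniformly together with all its derivatives. The kernel is symmetric and strictly positive, it solves $\partial_tp_t=Lp_t$ in each variable, and the probability measures $p_t(x,\cdot)\,d\mu$ converge weakly to $\delta_x$ as $t\to0$.

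By compactness we can fix $K\ge0$ with $\operatorname{Ric}\ge-Kg$. In Section 3 we prove that for all $x,y\in M$,
$$
\partial_tp_t(x,y)\ge-\frac d2\Big(\frac1t+K\Big)p_t(x,y)\qquad(t>0),\tag{A}
$$
$$
c_1t^{-d/2}\le p_t(x,x)\le c_2t^{-d/2}\qquad(0<t\le1),\tag{B}
$$
where $c_1,c_2>0$ depend only on $(M,g)$.

**Proof of Theorem 1.** The term $m=0$ gives $S_X\ge(\sum a_j)^2\ge\sum a_j^2$. This proves the second bound in the maximum, and it proves the first for $X$ in any fixed bounded range. Since $\lambda_X\to\infty$, we may therefore assume that
$$
t:=\frac{2d}{\lambda_X^2}\le\frac1{1+K}.
$$
Consider the kernel
$$
F(x,y)=p_t(x,y)+\lambda_X^{-2}\,\partial_tp_t(x,y)=\sum_{m=0}^\infty w_m\,\varphi_m(x)\overline{\varphi_m(y)},
\qquad w_m=\Big(1-\frac{\lambda_m^2}{\lambda_X^2}\Big)e^{-t\lambda_m^2}.
$$
We have $w_m\le1$ for $m\le X$ and $w_m\le0$ for $m>X$. Also $\frac d2(\frac1t+K)\le\frac dt=\frac12\lambda_X^2$, so (A) gives $F\ge\frac12p_t>0$. Hence
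$$
S_X\ \ge\ \sum_{m=0}^\infty w_m\Big|\sum_ja_j\varphi_m(x_j)\Big|^2
=\sum_{j,k}a_ja_kF(x_j,x_k)\ \ge\ \frac12\sum_{j,k}a_ja_k\,p_t(x_j,x_k).\tag{1}
$$
Keeping only the terms $j=k$ and using (B), we get $S_X\ge\frac12c_1t^{-d/2}\sum a_j^2$. Finally, $t\lambda_m^2\le2d$ for $m\le X$, so
$$
e^{-2d}X\le\sum_{m=0}^\infty e^{-t\lambda_m^2}=\int_Mp_t(x,x)\,d\mu(x)\le c_2t^{-d/2}.\tag{2}
$$
Therefore
$$
S_X\ge\frac{c_1}{2e^{2d}c_2}\,X\sum_ja_j^2 .\qquad\blacksquare
$$

## 3. Proofs of the two estimates

### Proof of (A)

Fix $x\in M$ and $T,\varepsilon>0$. The function $v(t,y)=\log p_{t+\varepsilon}(x,y)$ is smooth on $[0,T]\times M$ and satisfies
$$
v_t=Lv+|\nabla v|^2 .
$$
Let $D=\partial_t-L-2\langle\nabla v,\nabla\,\cdot\,\rangle$. Differentiating this equation in $t$ gives $Dv_t=0$. Combining the equation with Bochner's identity
$$
L|\nabla v|^2=2|\nabla^2v|^2+2\langle\nabla v,\nabla Lv\rangle+2\operatorname{Ric}(\nabla v,\nabla v)
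$$
and the Cauchy–Schwarz inequality $(Lv)^2\le d\,|\nabla^2v|^2$ gives
$$
D|\nabla v|^2=-2|\nabla^2v|^2-2\operatorname{Ric}(\nabla v,\nabla v)\le-\frac2d\Big((Lv)^2-dK|\nabla v|^2\Big).\tag{3}
$$

Put $\beta=1/(1+KT)$ and $G=\beta|\nabla v|^2-v_t$. Since $1-\beta=\beta KT$,
$$
-Lv=G+\beta KT|\nabla v|^2 .
$$
We claim that $2\beta tG\le d$ on $[0,T]\times M$. Suppose not, and consider a point where $tG$ attains its maximum. At that point $t>0$, $G>0$ and $2\beta TG\ge2\beta tG>d$. It follows that
$$
(Lv)^2\ge G^2+2\beta TG\cdot K|\nabla v|^2\ge G^2+dK|\nabla v|^2 ,
$$
and so $DG=\beta D|\nabla v|^2\le-2\beta G^2/d$ by (3). At the maximum we also have $\partial_t(tG)\ge0$, $\nabla(tG)=0$ and $L(tG)\le0$. Thus
$$
0\le D(tG)=G+t\,DG\le G\Big(1-\frac{2\beta tG}{d}\Big)<0 ,
$$
a contradiction.

Evaluate the claim at $t=T$ and let $\varepsilon\to0$. As $T>0$ was arbitrary, we obtain
$$
\frac{|\nabla_y\log p_t(x,y)|^2}{1+Kt}-\partial_t\log p_t(x,y)\le\frac d2\Big(\frac1t+K\Big)\qquad(t>0).\tag{4}
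$$
Dropping the gradient term gives (A). $\blacksquare$

### Proof of (B)

By (A), the function $t\mapsto t^{d/2}e^{dKt/2}p_t(x,x)$ is nondecreasing. This gives the upper bound with $c_2=e^{dK/2}\max_xp_1(x,x)$.

For the lower bound, embed $M$ smoothly in some $\mathbb R^n$, not necessarily isometrically, and put $f_x(y)=|y-x|^2$. By compactness, Euclidean and Riemannian distances on $M$ are comparable, and there is $A>0$ such that
$$
Lf_x\le A,\qquad \mu\{f_x\le r^2\}\le Ar^d\qquad\text{for all }x\in M,\ r>0 .
$$
The integral $\int p_t(x,\cdot)f_x\,d\mu$ tends to $f_x(x)=0$ as $t\to0$, and its derivative in $t$ is $\int p_t(x,\cdot)Lf_x\,d\mu\le A$. So the integral is at most $At$. By Markov's inequality, the set $E=\{f_x\le2At\}$ carries at least half of the mass of $p_t(x,\cdot)\,d\mu$. The Cauchy–Schwarz inequality and Parseval's identity now give
$$
\frac14\le\mu(E)\int_Mp_t(x,y)^2\,d\mu(y)=\mu(E)\,p_{2t}(x,x)\le A(2At)^{d/2}p_{2t}(x,x).
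$$
This is the lower bound, with $c_1=\frac14A^{-1-d/2}$. $\blacksquare$

The proof of Theorem 1 is now complete.

## 4. Two refinements

### An explicit constant

**Proposition 2.** *Let*
$$
\gamma_d=\frac{\Gamma(\frac d2+1)}{(\frac d2+1)^{\frac d2+1}} .
$$
*As $X\to\infty$, we have $S_X\ge(\gamma_d-o(1))\,X\sum_ja_j^2$, where the $o(1)$ depends only on $X$ and $(M,g)$. In particular, on every surface the constant $\frac14-o(1)$ is admissible.*

**Proof.** Let $V$ be the Riemannian volume of $M$ and put $s=\frac d2+1$. Here we use the Minakshisundaram–Pleijel asymptotics and Weyl's law ([8]; [4, Chapter VI]). These state that
$$
p_t(x,x)\sim\frac{V}{(4\pi t)^{d/2}}\quad(t\to0,\text{ uniformly in }x),
\qquad
X\sim\frac{V\lambda_X^d}{(4\pi)^{d/2}\,\Gamma(s)}\quad(X\to\infty).
$$
Define $F$ as in Section 2, but with $t=s/\lambda_X^2$. By (A),
$$
F\ge\Big(1-\frac d{2s}-\frac{dK}{2\lambda_X^2}\Big)p_t=\Big(\frac1s-o(1)\Big)p_t ,
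$$
which is positive for large $X$. Arguing as in (1) and keeping the diagonal terms, we find
$$
S_X\ge(1-o(1))\,\frac{V\lambda_X^d}{s\,(4\pi s)^{d/2}}\sum_ja_j^2=(1-o(1))\,\frac{\Gamma(s)}{s^s}\,X\sum_ja_j^2 .\qquad\blacksquare
$$

Suppose the points and weights integrate $\varphi_0,\dots,\varphi_X$ exactly. Then $S_X=1$ and $\sum a_j^2\ge1/N$, so $X\le(\gamma_d^{-1}+o(1))N$. This is Steinerberger's bound [10, Theorem 2], with the same constant. Proposition 2 thus extends that bound from exact quadrature rules to arbitrary positively weighted point sets.

### Keeping the off-diagonal terms

**Proposition 3.** *Let $\rho$ be the Riemannian distance. There are $C,X_0>0$, depending only on $(M,g)$, such that for $X\ge X_0$,*
$$
S_X\ge CX\sum_{j,k}a_ja_k\exp\Big(-\frac{\lambda_X^2\,\rho(x_j,x_k)^2}{2d}\Big).
$$

**Proof.** Take $t=2d/\lambda_X^2\le1/(1+K)$, as in Section 2. Fix $x,y\in M$ and put $v(\tau,\cdot)=\log p_\tau(x,\cdot)$. Let $\sigma:[t/2,t]\to M$ be a minimizing geodesic from $x$ to $y$, so that $|\dot\sigma|=2\rho(x,y)/t$. For $\tau\le t$, inequality (4) gives $v_\tau\ge\frac12|\nabla v|^2-d/\tau$. The derivative of $\tau\mapsto v(\tau,\sigma(\tau))$ therefore satisfies
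$$
v_\tau+\langle\nabla v,\dot\sigma\rangle\ge-\frac d\tau-\frac12|\dot\sigma|^2 .
$$
Integrating over $[t/2,t]$ yields
$$
p_t(x,y)\ge2^{-d}e^{-\rho(x,y)^2/t}\,p_{t/2}(x,x).
$$
Insert this into (1) and apply (B) and (2). $\blacksquare$

Since $\lambda_X=O(X^{1/d})$ by Weyl's law, Proposition 3 also recovers the stronger intermediate inequality of [2]. In that inequality, $\sum_ja_j^2$ is replaced by $\sum_r\big(\sum_{x_j\in B_r}a_j\big)^2$, where the $B_r$ are disjoint cells of diameter $O(X^{-1/d})$.
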